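# A short proof of Li's theorems on periodic points of rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao Li recently proved two theorems. The number of perfect periodic points of a dominant rational self-map is bounded by the degrees of its iterates, in any characteristic. A birational surface map in characteristic zero with dynamical degree $\lambda>1$ has $\lambda^n+o(\lambda^n)$ isolated points of period $n$. We give simpler proofs of both. The first becomes a dimension count in a polynomial ring. For the second we cut orbits of length $n$ in half. This replaces both the analysis of periodic curves and the theory of Moriwaki heights.

## 1. Introduction

### 1.1. The theorems

Let $X$ be a normal projective variety of dimension $m\ge1$ over an algebraically closed field $k$, and let $f\colon X\dashrightarrow X$ be a dominant rational map. Write $\Gamma_f\subset X\times X$ for its graph and $\Delta$ for the diagonal. If $L$ is a line bundle on $X$, write $L_1,L_2$ for its two pull-backs to $X\times X$. For $L$ ample put
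$$\deg_{L,p}(f)=L_1^{m-p}\cdot L_2^p\cdot\Gamma_f,\qquad \lambda_p(f)=\lim_{n\to\infty}\deg_{L,p}(f^n)^{1/n}.$$

A point $x$ is *$n$-periodic* if $f$ is regular at $x,f(x),\dots,f^{n-1}(x)$ and $f^n(x)=x$. It is *isolated* if $(x,x)$ is isolated in the fixed scheme $\Gamma_{f^n}\cap\Delta$. Its multiplicity is then the length of that scheme at $(x,x)$. Let $P_n(f)$ and $N_n(f)$ count the isolated $n$-periodic points without and with multiplicity.

Suppose $X$ is smooth. Blow up $\Delta$, and let $E\to\Delta$ be the exceptional divisor and $\widetilde\Gamma$ the strict transform of $\Gamma_{f^n}$. A point $x$ is *perfect* if the fibre $E_x\simeq\mathbb P^{m-1}$ is a component of the scheme $R=E\cap\widetilde\Gamma$. Let $\widetilde P_n(f)$ be the sum of the multiplicities of these components in $R$.

**Theorem A** (Li [Li]). *Let $X$ be smooth, let $L$ be ample, and let $qL$ be very ample. For every dominant rational map $f$ and every $n$,*
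$$\widetilde P_n(f)\le q^m\sum_{p=0}^m\binom mp\deg_{L,p}(f^n)\le(2q)^m\max_p\deg_{L,p}(f^n).$$
*In particular, $\limsup_n\frac1n\log\widetilde P_n(f)\le\log\max_p\lambda_p(f)$.*

**Theorem B** (Li [Li]). *Let $f$ be a birational self-map of a normal projective surface over an algebraically closed field of characteristic $0$, with $\lambda=\lambda_1(f)>1$. Then $P_n(f)$ and $N_n(f)$ both equal $\lambda^n+o(\lambda^n)$.*

### 1.2. Previous proofs

**Theorem A.** Over $\mathbb C$, Dinh, Nguyên and Truong [DNT] bounded the growth rate of $N_n$ using densities of currents, and Vu [Vu] extended the method to perfect points. Li's algebraic proof is an induction on the coefficients of $[R]$ in the Chow ring of $E$.

The shortest argument I know is in the appendix of [Li], where the idea is credited to ChatGPT. It compares intersection numbers of nef divisors on the blow-up. It is written for isolated points but adapts to perfect points. A calculation of the same kind gives the degree bound of Ein and Lazarsfeld [EL] for distinguished subvarieties.

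**Theorem B, upper bound.** For algebraically stable maps this was proved in [DNT] using Green currents. Li's proof uses Cantat's finiteness theorem for periodic curves [Ca2], formal vector fields to bound the multiplicities of these curves, and the classification of surfaces.

**Theorem B, lower bound.** Following [BLS] and [Ca1], Dujardin [Du] constructed about $\lambda^n$ saddle points under the energy condition of Bedford and Diller [BD]. This condition can fail [Fa], so the problem is to reduce to a map that satisfies it.

Jonsson and Reschke [JR] did this over number fields. They use a nef eigenclass $\theta^+$, the dynamics of the curves orthogonal to it, a decomposition of $\theta^+$, and local heights at all places. Li extends their argument to finitely generated fields using Moriwaki heights, adelic metrics and Łojasiewicz inequalities.

### 1.3. What is new

We prove both theorems in full. There are three simplifications.

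1. **Theorem A follows from linear algebra** (§2). Taking the initial form of a polynomial does not increase its degree. So the Hilbert function of the normal cone is at most that of the graph. No Chow classes, nef divisors or intersection numbers on the blow-up are needed.
2. **Periodic curves need not be studied** (§4). Rewriting $f^{a+b}=\mathrm{id}$ as $f^a=f^{-b}$, with $a,b\approx n/2$, shows that their total degree, with multiplicity, is $O(\lambda^{n/2})$.
3. **The energy condition follows from Liouville's inequality** (§5), applied to the $a$-th image of one indeterminacy point and the $b$-th preimage of another. No eigenclass, non-archimedean place or arithmetic intersection theory appears.

The third step gives Theorem C below. It appears to be new even over number fields: the terms of the Bedford–Diller series decay geometrically, on every stable model.

Besides textbook algebraic geometry we quote only the two results stated in §3: the theory of stable models and the construction of saddle points. Li's proof also rests on both. No result of [Li] or [JR] is assumed. Li also obtains a sharper error term in the upper bound for non-abelian surfaces, and a bound for $N_n$ on normal varieties. These are not part of Theorems A and B, and we do not treat them.

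Several ideas have antecedents. The argument of §2 is deformation to the normal cone [Fu, Ch. 5] written in coordinates, an algebraic form of the dilation used in [DNT]. Splitting $f^n$ into two halves is used for Hénon maps in [DS]. Passing to a high iterate to bound the size of an orbit comes from work on arithmetic degrees [KS, Ma]. Lemma 4 is a standard type of estimate in transcendence theory.

## 2. Proof of Theorem A

Put $\Gamma=\Gamma_{f^n}$. We may assume that there is a perfect point, so $\Gamma\ne\Delta$.

Let $\mathcal C\subset T_X$ be the normal cone of $\Gamma\cap\Delta$ in $\Gamma$. It has pure dimension $m$, and $R$ is its projectivization [Fu, B.6]. Thus $x$ is perfect with multiplicity $\mu$ exactly when $T_xX$ is a component of $\mathcal C$ with multiplicity $\mu$. In particular, there are finitely many perfect points.

Embed $X$ in $\mathbb P^N$ by $H=qL$, and choose an affine chart $\mathbb A^N$ containing all perfect points. On $\mathbb A^N\times\mathbb A^N=\{(x,y)\}$ use the coordinates $x$ and $u=y-x$. Let $J\subset S=k[x,u]$ be the ideal of $\Gamma$.

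The *initial form* of a polynomial is its part of lowest degree in $u$. Let $J^*$ be the ideal generated by the initial forms of the elements of $J$. The diagonal is defined by the ideal $\mathfrak u=(u_1,\dots,u_N)$. So, by definition, the part $\mathcal C^\circ$ of $\mathcal C$ over our chart has coordinate ring
$$\bigoplus_{j\ge0}(\mathfrak u^j+J)/(\mathfrak u^{j+1}+J)=S/J^*.$$

A subscript $\le d$ denotes the polynomials of total degree at most $d$. Filter $J_{\le d}$ by the subspaces $J_{\le d}\cap\mathfrak u^j$. Taking the part of degree $j$ in $u$ embeds the $j$-th graded piece in the part of $J^*_{\le d}$ of degree $j$ in $u$. Hence $\dim J_{\le d}\le\dim J^*_{\le d}$, and
$$\dim S_{\le d}/J^*_{\le d}\ \le\ \dim S_{\le d}/J_{\le d}\ \le\ h^0\bigl(\Gamma,d(H_1+H_2)\bigr).$$
The second inequality holds because a polynomial of degree at most $d$ in $(x,y)$ homogenizes to a form of bidegree $(d,d)$.

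For large $d$, the outer terms are the Hilbert polynomials of $\mathcal C^\circ\subset\mathbb A^{2N}$ and of $\Gamma$. Comparing the coefficients of $d^m/m!$ gives
$$\deg\mathcal C^\circ\le(H_1+H_2)^m\cdot\Gamma=q^m\sum_p\binom mp\deg_{L,p}(f^n).$$
The degree of $\mathcal C^\circ$ is the sum of the degrees of its components, counted with multiplicity. It is therefore at least $\widetilde P_n(f)$. ∎

## 3. Stable models

We turn to Theorem B. The numbers $P_n$, $N_n$ and $\lambda$ are unchanged by extensions of algebraically closed fields. Since $X$ and $f$ are defined over a finitely generated field, we may assume $k=\mathbb C$. These numbers are also unchanged when we apply a field automorphism $\sigma$ of $\mathbb C$ to all coefficients. We write $f^\sigma$ for the resulting map.

A *model* of $f$ is a birationally conjugate map $g\colon Y\dashrightarrow Y$ on a smooth projective surface. Let $I^+$ and $I^-$ be the finite indeterminacy sets of $g$ and $g^{-1}$. Given an irreducible curve, a birational map of smooth projective surfaces either contracts it to an indeterminacy point of the inverse, or is a local isomorphism at its general point.

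The model is *stable* if the forward orbits of the points of $I^-$ never meet $I^+$. This is equivalent to the stability of $g^{-1}$, and to the identities $(g^n)^*=(g^*)^n$ on $H^{1,1}(Y)$ for $n\ge1$ [DF].

**Quoted result I** (Diller–Favre [DF], in particular Theorems 0.1, 0.3 and 5.1). *Every model becomes stable after finitely many blow-ups. On a stable model with $\lambda>1$, the number $\lambda$ is a simple eigenvalue of $g^*$ on $H^{1,1}(Y)$, and all other eigenvalues have modulus at most $1$. The surface $Y$ is rational or has Kodaira dimension $0$.*

For the last assertion see also the introduction of [DDG]. Since $(g^{-n})^*$ is adjoint to $(g^n)^*$, a stable model satisfies
$$\bigl\|(g^{\pm n})^*|_{H^{1,1}}\bigr\|=O(\lambda^n),\qquad \operatorname{tr}\,(g^n)^*|_{H^{1,1}}=\lambda^n+O(1).\tag{1}$$

**Quoted result II.** *Let $g$ be stable with $\lambda>1$. Assume one of the following.*

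- *$Y$ is rational and $g$ satisfies the Bedford–Diller condition*
$$\sum_{n\ge0}\lambda^{-n}\,\bigl|\log\operatorname{dist}(g^n(y),x)\bigr|<\infty\quad\text{for all }y\in I^-,\ x\in I^+.\tag{BD}$$
- *$Y$ is minimal of Kodaira dimension $0$.*

*Then $g$ has at least $(1-o(1))\lambda^n$ saddle points of period $n$. In particular, $P_n(g)\ge(1-o(1))\lambda^n$.*

The first case is [Du, Theorem 2]. The second is the corollary on Kodaira dimension zero in the introduction of [DDG]; see also [Ca1].

We record two elementary consequences of stability. Put
$$I^-_\infty=\bigcup_{a\ge0}g^a(I^-),\qquad I^+_\infty=\bigcup_{b\ge0}g^{-b}(I^+).$$

**(S1)** *The sets $I^-_\infty$ and $I^+_\infty$ are disjoint.* Suppose $z=g^a(y)=g^{-b}(x)$ with $y\in I^-$ and $x\in I^+$. Then $(z,x)\in\Gamma_{g^b}$ and $g^b$ is regular at $z$. So $g^{a+b}(y)=x$, contrary to stability.

**(S2)** *If $g^j$ contracts a curve $W$, where $j\ge1$, then every $g^i$ with $i\ge j$ contracts $W$ to a point of $I^-_\infty$. The same holds for $g^{-1}$ and $I^+_\infty$.* Indeed, for the least such $j$, the map $g$ contracts the curve $g^{j-1}(W)$ to a point of $I^-$.

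From now on we write $n=a+b$ with $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$. Constants never depend on $n$.

## 4. The upper bound

Let $g\colon Y\dashrightarrow Y$ be a stable model, and embed $Y$ in $\mathbb P^N$ by a very ample $H$. Let $D_n$ be the divisorial part of the fixed scheme of $g^n$. This is the sum of the curves fixed pointwise by $g^n$, with their multiplicities.

**Lemma 1.** *(i) $H\cdot D_n=O(\lambda^{n/2})$.*

*(ii) A given irreducible curve contains $O(\lambda^{n/2})$ isolated $n$-periodic points of $g$.*

*Proof.* The maps $g^a$ and $g^{-b}$ are given by tuples $s$ and $s'$ of sections of $(g^a)^*H$ and $(g^{-b})^*H$. Each tuple vanishes exactly on the corresponding indeterminacy set. The minors $s_is'_j-s_js'_i$ are sections of
$$M=(g^a)^*H+(g^{-b})^*H,$$
whose class has norm $O(\lambda^{n/2})$ by (1). Let $Z$ be their common zero scheme. Outside a finite set it is the scheme $\{g^a=g^{-b}\}$. We have $Z\ne Y$ because $g^n\ne\mathrm{id}$.

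We claim that the divisorial part of $Z$ is $D_n$. Let $W$ be an irreducible curve contained in $D_n$ or in $Z$. Then $g^{-b}$ does not contract $W$:

- If $W\subset D_n$, then $g^{-n}$ fixes $W$ pointwise, and (S2) applies.
- If $W\subset Z$ and $g^{-b}$ contracted $W$, then $g^a$ would contract $W$ to the same point. This contradicts (S1) and (S2).

So $g^{-b}$ is a local isomorphism at a general point of $W$. Composing with it, or with its local inverse, shows that $g^n=\mathrm{id}$ and $g^a=g^{-b}$ define the same scheme near that point. This proves the claim.

(i) The divisor of a nonzero minor contains $D_n$, so $H\cdot D_n\le H\cdot M$.

(ii) Every $n$-periodic point $z$ lies in $Z$. Indeed, $(g^a(z),z)\in\Gamma_{g^b}$, so either $s'(z)=0$ or $g^{-b}(z)=g^a(z)$. Now let $W$ be the given curve. If $W\subset D_n$, it contains no isolated $n$-periodic point. Otherwise, by the claim, some minor is not identically zero on $W$. That minor has at most $M\cdot W$ zeros on $W$. ∎

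**Proposition 2.** $N_n(g)\le\lambda^n+O(\lambda^{n/2})$.

*Proof.* Put $h=g^n$ and $\Gamma=\Gamma_h$. At an isolated $n$-periodic point the fixed scheme is defined by two equations, which form a regular sequence. Its normal cone there is a vector bundle of rank $2$ over it. So the point is perfect with the same multiplicity, and $N_n(g)\le\widetilde P_n(g)$.

The scheme $R$ is a Cartier divisor on the surface $\widetilde\Gamma$. The first projection $\widetilde\Gamma\to Y$ is an isomorphism over the complement of a finite set, so it pushes $R$ forward to $D_n$. The standard formula for the intersection product [Fu, Proposition 6.1(a) and Corollary 4.2.2] therefore reads
$$\Gamma\cdot\Delta=-K_Y\cdot D_n-R^2.$$

The equations $x_iy_j-x_jy_i$ of the diagonal generate the line bundle $H_1+H_2-R$ on $\widetilde\Gamma$. So this bundle has nonnegative degree on every component of $R$. On a component $E_x$ it has degree $1$. Hence
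$$\widetilde P_n(g)\le(H_1+H_2-R)\cdot R=\Gamma\cdot\Delta+(K_Y+2H)\cdot D_n.$$
Since $cH\pm K_Y$ is ample for large $c$, the last term is $O(\lambda^{n/2})$ by Lemma 1(i).

Finally we use the Lefschetz formula $\Gamma\cdot\Delta=\sum_i(-1)^i\operatorname{tr}h^*|_{H^i(Y,\mathbb C)}$.

- The traces on $H^0$ and $H^4$ are $1$. The trace on $H^{1,1}$ is $\lambda^n+O(1)$ by (1).
- The traces on $H^{2,0}$ and $H^{0,2}$ are bounded, because $h^*$ preserves $\int\beta\wedge\bar\beta$.
- Let $\omega$ be a Kähler form in the class of $H$. For a holomorphic $1$-form put $\|\alpha\|^2=\int i\alpha\wedge\bar\alpha\wedge\omega$. Then $i\alpha\wedge\bar\alpha\le C\|\alpha\|^2\omega$, so $\|h^*\alpha\|^2\le C\|\alpha\|^2\,(h^*H\cdot H)$. Thus $h^*$ has norm $O(\lambda^{n/2})$ on $H^1$.
- The same bound holds on $H^3$, where $h^*$ is adjoint to $(h^{-1})^*$ on $H^1$.

So $\Gamma\cdot\Delta=\lambda^n+O(\lambda^{n/2})$. ∎

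To return to $X$ we use, as Li does, the computation of Shub and Sullivan [SS].

**Lemma 3.** *Let $\varphi\colon(V,0)\to(V,0)$ be a holomorphic self-map of a germ of complex space. Only finitely many distinct germs occur as fixed schemes of the iterates $\varphi^n$.*

*Proof.* Embed $V$ in $(\mathbb C^\nu,0)$ and extend $\varphi$ to a germ $\Phi$. Let $q$ be the least common multiple of the orders of the roots of unity among the eigenvalues of $\Phi'(0)$. Given $n$, put $e=\gcd(n,q)$ and $\Psi=\Phi^e$. Then
$$\Phi^n(z)-z=\sum_{0\le j<n/e}\bigl(\Psi^j(\Psi(z))-\Psi^j(z)\bigr)=B(z)\,(\Psi(z)-z),$$
where $B$ is a holomorphic matrix with $B(0)=\sum_{j<n/e}\Psi'(0)^j$.

The eigenvalues of $B(0)$ are the sums $\sum_{j<n/e}\alpha^{ej}$, where $\alpha$ is an eigenvalue of $\Phi'(0)$. None of them is zero, because $\alpha^n=1$ implies $\alpha^e=1$. So $B$ is invertible, and $\varphi^n$ has the same fixed scheme as $\varphi^e$, where $e\mid q$. ∎

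Resolve the singularities of $X$ and apply Quoted result I. This gives a stable model $g$ on a surface $Y$ with a birational morphism $Y\to X$. Since $X$ is normal, this morphism is an isomorphism over the complement of a finite set $\Sigma$.

A periodic orbit of $f$ that avoids $\Sigma$ lifts to a periodic orbit of $g$ with the same local fixed schemes. Only finitely many periodic orbits meet $\Sigma$. By Lemma 3, applied to their return maps, their contribution to $N_n(f)$ is bounded. Hence
$$N_n(f)\le N_n(g)+O(1)\le\lambda^n+O(\lambda^{n/2}).\tag{2}$$

## 5. The energy condition

**Theorem C.** *Let $g$ be a stable birational self-map of a smooth complex projective surface $Y$, with $\lambda>1$, and let $\gamma>\sqrt\lambda$. There are a field automorphism $\sigma$ of $\mathbb C$ and a constant $C$ such that, on $Y^\sigma$,*
$$\operatorname{dist}\bigl(\sigma(g^n(y)),\sigma(x)\bigr)\ge\exp(-C\gamma^n)\qquad(y\in I^-,\ x\in I^+,\ n\ge0).$$
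*If $Y$ and $g$ are defined over a number field, one can take $\sigma=\mathrm{id}$.*

Taking $\gamma<\lambda$ shows that $g^\sigma$ satisfies (BD).

### 5.1. Liouville's inequality

Let $K\subset\mathbb C$ be a finitely generated field with transcendence basis $t=(t_1,\dots,t_r)$ over $\mathbb Q$. Let $A$ be the integral closure of $\mathbb Z[t]$ in $K$. Its fraction field is $K$.

Let $\Omega$ be the set of embeddings $\sigma\colon K\to\mathbb C$ such that $\sigma(t)$ lies in the unit torus $\mathbb T^r$. For $\xi\in A$ put
$$\|\xi\|=\sup_{\sigma\in\Omega}|\sigma(\xi)|.$$
This is finite, because $\xi$ satisfies a monic equation over $\mathbb Z[t]$. Give $\mathbb T^r$ its Haar probability measure. Almost every $\tau\in\mathbb T^r$ has algebraically independent coordinates, and then exactly $[K:\mathbb Q(t)]$ embeddings satisfy $\sigma(t)=\tau$.

**Lemma 4.** *For $n\ge1$ let $\xi_n\in A\setminus\{0\}$ and $\delta_n>0$ satisfy $\log\|\xi_n\|\le\delta_n$. For almost every $\tau\in\mathbb T^r$ there is a constant $C$ such that*
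$$\log|\sigma(\xi_n)|\ge-Cn^2\delta_n$$
*for all $n\ge1$ and all $\sigma$ with $\sigma(t)=\tau$.*

*Proof.* The field norm $\Theta_n$ of $\xi_n$ from $K$ to $\mathbb Q(t)$ is a nonzero element of $\mathbb Z[t]$. We have $\int_{\mathbb T^r}\log|\Theta_n|\ge0$. Indeed, by Jensen's formula the integral does not increase when a polynomial is replaced by its leading coefficient in one variable, and after $r$ such steps we reach a nonzero integer.

So the function
$$\phi_n(\tau)=\sum_{\sigma(t)=\tau}\bigl(\delta_n-\log|\sigma(\xi_n)|\bigr)=[K:\mathbb Q(t)]\,\delta_n-\log|\Theta_n(\tau)|,$$
defined almost everywhere, has integral at most $[K:\mathbb Q(t)]\,\delta_n$. Each of its summands is nonnegative. Hence $\sum_n\phi_n/(n^2\delta_n)$ is integrable, and it has a finite value $C$ at almost every $\tau$. At such a point, $-\log|\sigma(\xi_n)|\le\phi_n(\tau)\le Cn^2\delta_n$. ∎

### 5.2. Proof of Theorem C

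Fix $\rho$ with $\lambda<\rho<\gamma^2$. We construct a form of degree and logarithmic size $O(\rho^{n/2})$ that vanishes at $g^n(y)$ but not at $x$.

**Step 1: formulas for the iterates.** Let $H$ be ample. By (1), the classes $(g^j)^*H$ with $|j|\le\ell$ have norm $O(\lambda^\ell)=o(\rho^\ell)$. The ample cone is open. So we can fix $\ell$ such that $d=\lfloor\rho^\ell\rfloor\ge2$ and
$$B_j=dH-(g^j)^*H\quad\text{is ample for all }|j|\le\ell.$$
Replace $H$ by a large multiple, which multiplies each $B_j$ by the same factor. Then the $B_j$ are globally generated, and $H$ embeds $Y$ as a projectively normal surface in $\mathbb P^N$.

A *formula* for a birational self-map $h$ of $Y$ is a tuple $G=(G_0,\dots,G_N)$ of forms of equal degree such that $G(z)\wedge w=0$ for all $(z,w)\in\Gamma_h$. If $G(z)\ne0$, then $G(z)$ represents $h(z)$. The defining condition can be checked on a dense open subset of the graph, so a composite of formulas is a formula for the composite map.

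For $|j|\le\ell$, multiply the tuple of sections of $(g^j)^*H$ that defines $g^j$ by each member of a basis of $H^0(Y,B_j)$. By projective normality, the products lift to tuples of forms of degree $d$. We obtain finitely many *basic formulas* for $g^j$. At each point where $g^j$ is regular, at least one of them is nonzero.

**Step 2: sizes.** Fix coordinate vectors for the points of $I^+\cup I^-$. Let $K$ be generated by their entries and by the coefficients of the basic formulas, and use the notation of §5.1. After rescaling, all these entries and coefficients lie in $A$.

For a tuple $G$ of forms of equal degree over $A$ put
$$\|G\|=\sup\{\,|G^\sigma(z)|_\infty:\ \sigma\in\Omega,\ z\in\mathbb C^{N+1},\ |z|_\infty\le1\,\}.$$
By homogeneity, $\|G\circ G'\|\le\|G\|\,\|G'\|^{\deg G}$. This includes the case where $G'$ is a constant vector. Let $c\ge0$ bound $\log\|G\|$ for all basic formulas. A composite $G$ of $q$ basic formulas then satisfies
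$$\deg G=d^q,\qquad\log\|G\|\le c(1+d+\dots+d^{q-1})\le c\,d^q.\tag{3}$$

**Step 3: the auxiliary form.** Let $y\in I^-$, $x\in I^+$ and $n=a+b\ge1$. By stability, $g$ is regular along the forward orbit of $y$. Choose successively $\lceil a/\ell\rceil$ basic formulas, each nonzero at the point of the orbit where it is applied. Their composite is a formula $F$ for $g^a$ with $F(y)\ne0$. In the same way we get a formula $G$ for $g^{-b}$ with $G(x)\ne0$. By (3) and $d\le\rho^\ell$, the degrees and the logarithms of the norms of $F$ and $G$ are at most $C_0\rho^{n/2}$.

By (S1), $g^a(y)\ne g^{-b}(x)$. So there are indices $i,j$ such that the form
$$Q_n(z)=F_i(y)\,G_j(z)-F_j(y)\,G_i(z)$$
does not vanish at $x$. It does vanish at $g^n(y)$, because $(g^n(y),g^a(y))$ lies on the graph of $g^{-b}$. Its coefficients lie in $A$, and
$$\deg Q_n,\quad\log\|Q_n\|,\quad\log\|Q_n(x)\|\quad\text{are at most }C_1\rho^{n/2}.\tag{4}$$

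**Step 4: conclusion.** Apply Lemma 4 to $\xi_n=Q_n(x)$, for each of the finitely many pairs $(x,y)$. We get a single $\sigma\in\Omega$ such that, for all pairs and all $n\ge1$,
$$|\sigma(Q_n(x))|\ge\exp(-C_2n^2\rho^{n/2}).$$
Since $K$ is finitely generated, $\sigma$ extends to an automorphism of $\mathbb C$.

Let $v,w\in\mathbb C^{N+1}$ be any Euclidean unit vectors representing $\sigma(x)$ and $\sigma(g^n(y))$. Then $Q_n^\sigma(w)=0$, while
$$|Q_n^\sigma(v)|=|\sigma(Q_n(x))|\cdot|\sigma(x)|^{-\deg Q_n}\ge\exp(-C_3n^2\rho^{n/2}).$$
Cauchy's estimate on the polydisc of radius $2$ gives
$$|Q_n^\sigma(v)-Q_n^\sigma(w)|\le(N+1)\,2^{\deg Q_n}\,\|Q_n\|\,|v-w|.$$
With (4), this yields $|v-w|\ge\exp(-C_4n^2\rho^{n/2})$.

The Fubini–Study distance is comparable to the least value of $|v-w|$ over unit representatives, and $n^2\rho^{n/2}=O(\gamma^n)$. This proves the estimate for $n\ge1$. For $n=0$ it holds because $I^+\cap I^-=\emptyset$.

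If $Y$ and $g$ are defined over a number field, all choices can be made over $\overline{\mathbb Q}$. Then $r=0$, so Lemma 4 applies to every embedding of $K$, including the given one. ∎

## 6. End of the proof of Theorem B

We first choose a stable model $g\colon Y\dashrightarrow Y$ with
$$P_n(g)\ge(1-o(1))\lambda^n.\tag{5}$$

If $X$ is rational, any stable model will do. By Theorem C, some $g^\sigma$ satisfies (BD). It is again a stable map of a rational surface, with the same $\lambda$ and the same numbers $P_n$. So Quoted result II gives (5).

Otherwise $X$ has Kodaira dimension $0$. Take $Y$ minimal. Then $g$ is an automorphism, hence stable, and Quoted result II gives (5) directly.

Let $U\subset Y$ be a dense Zariski open set that the conjugacy maps isomorphically onto an open subset of $X$. By Lemma 1(ii), $Y\setminus U$ contains $O(\lambda^{n/2})$ isolated $n$-periodic points of $g$.

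The orbit of an isolated $n$-periodic point $z$ has at most $n$ points. All of them are isolated, since $g^j$ and $g^{n-j}$ are mutually inverse maps between the germs of the fixed scheme at $z$ and at $g^j(z)$. So only $O(n\lambda^{n/2})$ of the points counted by $P_n(g)$ have an orbit that leaves $U$. The others correspond to distinct isolated $n$-periodic points of $f$.

Together with (5) and (2), this gives
$$(1-o(1))\lambda^n\le P_n(f)\le N_n(f)\le\lambda^n+O(\lambda^{n/2}),$$
which proves Theorem B. ∎
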